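# Invariant Lagrangians for arbitrary orientation-preserving finite group actions on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barge and Marché proved that a free orientation-preserving action of a finite group on a closed surface preserves a Lagrangian in first homology. We remove the freeness hypothesis. For every finite group and every orientation-preserving action, we give a necessary and sufficient condition for an invariant Lagrangian in terms of the branch data. This classifies the rational equivariant intersection forms of such actions. We also show that the existence of an invariant Lagrangian violates the Hasse principle, and that for dicyclic groups it detects the parity of cyclotomic class numbers.

## 1. Introduction

Let $G$ be a finite group. A *$G$-surface* is a closed oriented surface $S$, possibly disconnected, with an orientation-preserving action of $G$ that is free outside a finite set. This includes every faithful orientation-preserving action on a connected surface. We fix an invariant complex structure.

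The stabiliser $G_s$ of a point $s$ is cyclic. Let $g_s$ be the generator that rotates the tangent plane through $2\pi/|G_s|$. For a conjugacy class $c\ne\{1\}$, let $n_c$ be the number of orbits $Gs$ with $g_s\in c$. The numbers $n_c$ are the *branch data*. An element, or its class, is *real* if it is conjugate to its inverse.

We ask whether $H_1(S;\mathbb Z)$ has a $G$-invariant Lagrangian, that is, an invariant isotropic direct summand of half the rank. This is equivalent to the same question over $\mathbb Q$: intersect a rational Lagrangian with the lattice.

### Previous results

**Theorem (Barge–Marché [BM]).** *If $G$ acts freely, preserving orientation, on a closed connected oriented surface $S$, then $H_1(S;\mathbb Z)$ has a $G$-invariant Lagrangian.*

For non-free actions the $G$-signature is an obstruction. It vanishes exactly when $n_c=n_{c^{-1}}$ for all $c$; see Edmonds–Ewing [EE] for cyclic groups and Grieder [Gr] in general. Symonds [Sy] described the integral form for groups of odd prime order, and Witt classes of odd order actions are studied in [ACH].

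Together with cancellation of opposite branch points, these results settle the actions in which every real class occurs an even number of times. For the other actions with zero $G$-signature the obstruction is torsion, and to my knowledge no general criterion was known.

### The main theorem

We need two kinds of local terms.

**Numerical terms.** Let $P$ be a Sylow $2$-subgroup of $G$, and let $h_s$ be the distinguished generator of the stabiliser $P_s$. Let $\chi$ be a *quaternionic* character of $P$, meaning an irreducible character of Frobenius–Schur indicator $-1$. If $V$ affords $\chi$, put
$$r_\chi=\sum_{s\in P\backslash S}\operatorname{codim}V^{h_s},\qquad 
\Delta_\chi=\prod_{s\in P\backslash S}\det\big(1-h_s\mid V/V^{h_s}\big)^{1/2}.$$
The determinants are positive, and we take positive square roots. Formula (2) below computes the classes of the $h_s$ from the $n_c$.

**Form-valued terms.** Give $\mathbb QG$ the involution $\bar g=g^{-1}$, and let $\varepsilon:\mathbb QG\to\mathbb Q$ be the coefficient of $1$. For $a=-\bar a$, let $\langle a\rangle$ be the left module $\mathbb QG$ with the alternating form $(u,v)\mapsto\varepsilon(ua\bar v)$, divided by its radical.

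For $g\in G$, let $m=2k+1$ be the odd part of its order, and let $e_g$ be the average of the elements of the subgroup generated by $g^m$. Put
$$\alpha_g=(g-g^{-1})\sum_{j=-k}^{k}g^j,\qquad 
\beta_g=(1-e_g)(g-g^{-1})+e_g(g^k-g^{-k}).\tag{1}$$

**Theorem A.** *Let $S$ be a $G$-surface, and let $R$ be a set of representatives of the real classes $c$ with $n_c$ odd. Then $H_1(S;\mathbb Z)$ has a $G$-invariant Lagrangian if and only if the following three conditions hold.*

* **(i)** *$n_c=n_{c^{-1}}$ for every class $c$.*
* **(ii)** *For every quaternionic character $\chi$ of $P$, the integer $r_\chi$ is divisible by $4$, and $\Delta_\chi$ is a totally positive element of $\mathbb Q(\chi)$.*
* **(iii)** *The form $\Theta=\bigoplus_{g\in R}\big(\langle\alpha_g\rangle\oplus\langle\beta_g\rangle\big)$ is hyperbolic over $\mathbb QG$.*

*In (iii) one may omit every $g$ that has $2$-power order or is inverted by an involution.*

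The Barge–Marché theorem is the case where all $n_c$ vanish, and it is an input to our proof.

The form $\Theta$ is diagonal, has at most two entries for each real class, and depends only on $R$. Its hyperbolicity is therefore decided by the classical theory of hermitian forms over number fields [Sch, Ch. 10]. Section 6.3 shows that a simple component of (iii) cannot be decided from the eigenvalues of the branch elements in the corresponding representation.

### Consequences

**Corollary B.** *Two $G$-surfaces $S_1,S_2$ have equivariantly isometric rational intersection forms if and only if $H_1(S_1;\mathbb Q)\cong H_1(S_2;\mathbb Q)$ as modules and $S_1\sqcup(-S_2)$ satisfies (i)–(iii).*

**Corollary C.** *If $G$ is nilpotent, an invariant Lagrangian exists if and only if (i) and (ii) hold. If $G$ is abelian or $G=\mathrm{PSL}_2(q)$, one exists if and only if (i) holds.*

**Theorem D.** *The generalised quaternion group of order $32$ acts on a surface $S$ of genus $31$ so that $H_1(S;F)$ has an invariant Lagrangian for $F=\mathbb R$ and for every $F=\mathbb Q_p$, but not for $F=\mathbb Q$.*

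**Theorem E.** *Let $p$ be an odd prime, $\zeta=e^{2\pi i/p}$, and $G=\langle x,y\mid x^p=y^4=1,\ yxy^{-1}=x^{-1}\rangle$. Let $S$ be a $G$-surface whose stabilisers have order $1$ or $p$. Let $I$ be the set of $a\in\{1,\dots,(p-1)/2\}$ for which the class of $x^{2a}$ occurs an odd number of times.*

1. *An invariant Lagrangian exists if and only if $|I|$ is even and $\prod_{a\in I}(\zeta^a-\zeta^{-a})$ is totally positive or totally negative.*
2. *Some such surface with $I\neq\emptyset$ has an invariant Lagrangian if and only if the class number of $\mathbb Q(\zeta)$ is even.*

**Sources of the methods.** The group of branch data is Grieder's [Gr]. The reduction of $2$-groups to four families is used in [BM], and belongs to the detection theory of Hambleton–Taylor–Williams [HTW]. Lemma 5 is an equivariant version of the Cayley transform formula for Meyer's cocycle. The Sylow argument in Section 5 is an elementary form of Dress induction. The failure of the Hasse principle for abstract quaternionic skew-hermitian forms is classical [Sch, Ch. 10]. Ewing [Ew] related $G$-signatures to class numbers.

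## 2. Witt groups and branch data

### 2.1 Forms

Let $W(G)$ be the Witt group of finite-dimensional $\mathbb QG$-modules with an invariant symplectic form. A module has class zero if and only if it has an invariant Lagrangian $L$, and it is then the hyperbolic module $L\oplus L^*$ [BM, §2]. Witt cancellation holds [Sch, Ch. 7]. The same facts hold over every field of characteristic zero.

Rational representations are self-dual, so $W(G)=\bigoplus_A W(A)$, where $A$ runs over the simple factors of $\mathbb QG$. We have $\langle -a\rangle=-\langle a\rangle$, and $\langle va\bar v\rangle\cong\langle a\rangle$ for a unit $v$. Induction from a subgroup sends $\langle a\rangle$ to $\langle a\rangle$.

**Lemma 1.** *Let $E=\mathbb Q(\zeta)$, with $\zeta\ne\pm1$, be a factor of the rational group algebra of a cyclic group. Let $a_1,\dots,a_r\in E$ be nonzero and purely imaginary. The class of $\sum\langle a_i\rangle$ in $W(E)/2W(E)$ depends only on $r \bmod 2$ and on $\prod a_i$ modulo the group $\{\pm v\bar v:v\in E^\times\}$.*

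*Proof.* By adding two forms with the same invariants, we reduce to showing that the class is zero when $r$ is even and $\prod a_i=\pm v\bar v$.

Divide the entries by $\zeta-\zeta^{-1}$ to obtain a hermitian form. Changing the sign of one entry does not affect the class modulo $2$, so we may assume that the determinant is a norm. At each real place of $\mathbb Q(\zeta+\zeta^{-1})$, the number of negative entries is then even.

By weak approximation, there is a hermitian form $\psi$ of rank $r/2$ with half as many negative entries at each place. Landherr's theorem says that hermitian forms over $E$ are classified by rank, determinant modulo norms, and signatures [Sch, Ch. 10]. So our form is $\psi\oplus\psi$. ∎

**Lemma 2.** *Let $D$ be a factor of $\mathbb QG$ that is a totally definite quaternion algebra, with its standard involution. Let $a_1,\dots,a_r\in D$ be nonzero and skew. If $\sum\langle a_i\rangle=0$, then $r$ is even and $\prod\operatorname{Nrd}(a_i)$ is the square of a totally positive element of the centre.*

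*Proof.* The skew-hermitian matrix $\operatorname{diag}(a_i)$ is hyperbolic. So $r$ is even, and the matrix equals $XJ\bar X^{t}$ with $X\in GL_r(D)$ and $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Its reduced norm is $\operatorname{Nrd}(X)^2$. The number $\operatorname{Nrd}(X)$ is totally positive because $D$ is totally definite. ∎

### 2.2 Branch data

Let $\mathcal A(G)$ be the abelian group generated by the conjugacy classes $[g]$, with relations $[1]=0$ and $[g^{-1}]=-[g]$. It has one summand $\mathbb Z$ for each pair of mutually inverse non-real classes, and one summand $\mathbb Z/2$ for each nontrivial real class. Put
$$\mathcal B(G)=\ker\big(\mathcal A(G)\to G^{\rm ab}\big),\qquad b(S)=\sum_{s\in G\backslash S}[g_s].$$
By the presentation of the fundamental group of a punctured surface, $b(S)$ lies in $\mathcal B(G)$, and every element of $\mathcal B(G)$ comes from a connected $G$-surface. Condition (i) says that $2b(S)=0$.

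Inducing a surface from a subgroup, and dividing it by a normal subgroup $N$, act on $b$ by $[g]\mapsto[g]$ and $[g]\mapsto[gN]$ respectively. Restriction to a subgroup $H$ acts by the homomorphism
$$\operatorname{Res}_H[g]=\sum_{a\in H\backslash G/\langle g\rangle}[a g^{k_a}a^{-1}],\tag{2}$$
where $k_a$ is the length of the $\langle g\rangle$-orbit of $Ha$ in $H\backslash G$. In particular, (i) passes to subgroups and quotients.

**Proposition 3.** *There is a homomorphism $w:\mathcal B(G)\to W(G)$ with $w(b(S))=[H_1(S;\mathbb Q)]$. It commutes with induction and restriction.*

*Proof.* Both $b(S)$ and the Witt class are additive under disjoint union and change sign with the orientation. So it suffices to show that $b(S)=0$ implies $[H_1(S;\mathbb Q)]=0$.

If $b(S)=0$, the singular orbits can be grouped in pairs $Gs\ne Gs'$ with $g_{s'}=g_s^{-1}$. For each pair, attach the handles $G\times_{G_s}(D^2\times[0,1])$ to $S\times[0,1]$ along discs around these orbits. This gives an oriented $G$-cobordism $X$ from $S$ to a free $G$-surface $S'$.

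The kernel of $H_1(\partial X;\mathbb Q)\to H_1(X;\mathbb Q)$ is an invariant Lagrangian, so $S$ and $S'$ have the same Witt class. The class of $S'$ is zero: apply the Barge–Marché theorem to the stabilisers of its components, and induce.

Compatibility with induction and restriction holds because it holds for homology. ∎

The next statement is known, but we include the short proof.

**Proposition 4.** *If $w(b(S))=0$, then (i) holds.*

*Proof.* Let $L\subset H^1(S;\mathbb Q)$ be an invariant Lagrangian. Then $L\otimes\mathbb C$ meets $H^{1,0}$ trivially, so $H^{0,1}\cong L\otimes \mathbb C$ has real character. For $g\neq1$, the imaginary part of the holomorphic Lefschetz formula gives
$$\sum_{s\in S^g}\cot(\vartheta_s/2)=0,$$
where $\vartheta_s$ is the rotation angle of $g$ at $s$.

Let $\nu(g)=\#\{s:g_s=g\}$, which equals $n_{[g]}|C_G(g)|/\operatorname{ord}(g)$. Suppose that $\nu(g)\ne\nu(g^{-1})$ for some $g$, and choose such a $g$ of maximal order $n$. Then $n\ge3$.

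By maximality, the fixed points of $g$ whose stabilisers have order greater than $n$ cancel in the sum. What remains is an integral relation among the numbers $\cot(\pi a/n)$ with $1\le a<n/2$ and $(a,n)=1$. The coefficient of $\cot(\pi/n)$ is $\nu(g)-\nu(g^{-1})$. These numbers are linearly independent over $\mathbb Q$ [Ok], a contradiction. ∎

## 3. The local terms

For $g,h\in G$, form a ribbon graph with edge set $G$, black vertices $G/\langle g\rangle$ and white vertices $G/\langle h\rangle$. The edge $a$ runs from $a\langle g\rangle$ to $a\langle h\rangle$. The counterclockwise order is $a,ag,ag^2,\dots$ at a black vertex, and $a,ah,ah^2,\dots$ at a white vertex.

Capping the boundary circles gives a $G$-surface $T(g,h)$, with faces indexed by $G/\langle gh\rangle$. Its quotient is a sphere, and its branch class is
$$\tau(g,h)=[g]+[h]-[gh].$$

**Lemma 5.** *Let $A$ be a simple factor of $\mathbb QG$ in which $1-g$, $1-h$ and $1-gh$ are invertible. The $A$-component of $H_1(T(g,h);\mathbb Q)$ is $\langle\mu(g,h)\rangle$, where*
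$$\mu(g,h)=(1-g)^{-1}(1-gh)(1-h)^{-1}\in A.$$

*Proof.* The cellular chain groups in degrees $0$ and $2$ have zero $A$-component. So the $A$-component of $H_1$ is $A\subset \mathbb QG=C_1$.

Take cycles $u,v\in A$. Push each edge of $v$ slightly to its left, and stop it on small circles around its two vertices. We close up the resulting chain with counterclockwise arcs on these circles.

Let $y_a$ be the coefficient of the arc that crosses the edge $a$ near its black end, and $y'_a$ that of the arc near its white end. The chain is closed when
$$y_a-y_{ag}=v_a,\qquad y'_a-y'_{ah^{-1}}=v_a.$$
So we may take $y=v(1-g^{-1})^{-1}$ and $y'=v(1-h)^{-1}$.

The resulting cycle is homologous to $v$. Its crossings with the edges have sign $+1$ at black ends and $-1$ at white ends. Hence
$$u\cdot v=\sum_a u_a(y_a-y'_a)=\varepsilon\Big(u\big((1-g)^{-1}-(1-h^{-1})^{-1}\big)\bar v\Big).$$
The middle factor is $(1-g)^{-1}+(1-h)^{-1}-1$, which equals $\mu(g,h)$. ∎

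**Proposition 6.** *Let $g\in G$ be real, and let $C$ be the subgroup it generates.*

1. *Induction $W(C)\to W(G)$ kills $2W(C)$. It is zero if an involution inverts $g$.*
2. *Let $m=2k+1$ be any positive odd multiple of the odd part of $|C|$, and define $\alpha_g,\beta_g$ by (1) using this $m$. Then*
$$w\big(m[g]-[g^m]\big)=\langle\alpha_g\rangle+\langle\beta_g\rangle\quad\text{in }W(G).$$

*Proof.* (1) The group $W(C)$ is generated by the forms $\langle a\rangle$ with $a\in\mathbb QC$ skew. If $tgt^{-1}=g^{-1}$, then $ta\bar t=-a$, so $\langle a\rangle=-\langle a\rangle$ over $G$.

If also $t^2=1$, then $(1\pm t)a(1\pm t)=0$. The images of $\mathbb QG(1+t)$ and $\mathbb QG(1-t)$ are then isotropic and together span $\langle a\rangle$. So both are Lagrangians.

(2) In $\mathcal B(C)$ we have
$$m[g]-[g^m]=\sum_{j=1}^{m-1}\tau(g,g^j).$$
By (1), it suffices to prove the formula modulo $2W(E)$ in each factor $E=\mathbb Q(\zeta)$ of $\mathbb QC$, where $g\mapsto\zeta$. If $\zeta=\pm1$, then $W(E)=0$. So let $\zeta$ have order $d\ge3$.

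Suppose $j\equiv0$ or $-1\pmod d$. The quotient of $T(g,g^j)$ by the subgroup generated by $g^d$ covers the sphere with at most two branch points. It is therefore a sphere, and this term contributes nothing to the $E$-component.

By Lemma 5, every other term contributes $\langle\mu_j\rangle$, where
$$\mu_j=\frac{1-\zeta^{j+1}}{(1-\zeta)(1-\zeta^j)}.$$
Write $\sim$ for equality modulo $\{\pm v\bar v\}$. Note that $(1-\zeta)^2\sim\zeta$.

Write $m=qd+l$ with $0\le l<d$. Our sum consists of $q$ copies of the block $\mu_1,\dots,\mu_{d-2}$, followed by $\mu_1,\dots,\mu_{l-1}$ if $l>0$. The product over a block telescopes:
$$\mu_1\cdots\mu_{d-2}=(1-\zeta^{-1})(1-\zeta)^{1-d}\sim(1-\zeta)^{-d}.$$

*Suppose $d$ is odd.* Then $d\mid m$, so $l=0$ and $q$ is odd. A block has odd length, and its product is equivalent to
$$(1-\zeta)\zeta^{-(d+1)/2}=\zeta^k-\zeta^{-k}.$$
By Lemma 1, the sum is $\langle\zeta^k-\zeta^{-k}\rangle$ modulo $2$. In $E$ we have $\alpha_g=0$ and $\beta_g=\zeta^k-\zeta^{-k}$, as required.

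*Suppose $d$ is even.* A block has even length and product $\sim\zeta^{-d/2}=-1$, so it vanishes modulo $2$. Since $l$ is odd, an even number of terms remain. Their product is
$$\frac{1-\zeta^l}{(1-\zeta)^l}\sim\zeta^{-(l-1)/2}\,\frac{1-\zeta^l}{1-\zeta}=\pm\sigma,\qquad\text{where }\sigma=\sum_{j=-k}^k\zeta^j\ne0.$$
In $E$ we have $\beta_g=\zeta-\zeta^{-1}$ and $\alpha_g=\sigma\beta_g$. So $\alpha_g\beta_g\sim\sigma$, and Lemma 1 finishes the proof. ∎

## 4. Two-groups

Let $P$ be a $2$-group, and let $V$ afford a quaternionic character $\chi$ of $P$. The space $V$ has an invariant symplectic form, so the fixed space of every subgroup has even dimension.

For $h\in P$, the number $\det(1-h\mid V/V^h)$ lies in $\mathbb Q(\chi)$. It is totally positive, because its conjugates are the corresponding determinants for the conjugate characters.

Write $\mathbb Q(\chi)_+$ for the group of totally positive elements of $\mathbb Q(\chi)$. The two facts above show that $(r_\chi,\Delta_\chi)$ defines a homomorphism
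$$\varphi_\chi:\mathcal A(P)\to\mathbb Z/4\times\big(\mathbb R_{>0}/\mathbb Q(\chi)_+\big).$$
Condition (ii) says that $\varphi_\chi(\operatorname{Res}_Pb(S))=0$ for all quaternionic $\chi$.

### 4.1 Generalised quaternion groups

For $n\ge2$, let
$$Q=\langle x,y\mid x^{2^n}=1,\ y^2=x^{2^{n-1}},\ yxy^{-1}=x^{-1}\rangle,\qquad z=y^2.$$
Let $\zeta$ be a primitive $2^n$-th root of unity, and put $K=\mathbb Q(\zeta+\zeta^{-1})$. The faithful factor of the rational group algebra of $Q$ is the totally definite quaternion algebra $D=\mathbb Q(\zeta)\oplus\mathbb Q(\zeta)y$ over $K$, in which $x=\zeta$ and $z=-1$. Let $\chi$ be the corresponding character of degree $2$.

Choose $\eta$ with $\eta^2=\zeta$. For odd $a$, put
$$\xi_a=\frac{\eta^a-\eta^{-a}}{\eta-\eta^{-1}}.$$
This is a unit of $K$, and $|1-\zeta^a|^2=\varpi\xi_a^2$, where $\varpi=|1-\zeta|^2$. The element $\varpi$ has norm $2$ over $\mathbb Q$, so it is not a square in $K$.

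We use a classical theorem of Weber: *the sign vectors of $-1,\xi_3,\xi_5,\dots,\xi_{2^{n-1}-1}$ at the real places of $K$ are linearly independent over $\mathbb F_2$.*

Here is a proof for $n\geq3$; the case $n=2$ is trivial. The group generated by these units is Galois stable, since the conjugates of $\xi_a$ are the $\xi_{ab}/\xi_b$, and $\xi_{-a}=\xi_{a+2^n}=-\xi_a$. The norm of $\xi_3=1+\zeta+\zeta^{-1}$ to the next smaller real cyclotomic field is $-(1+\zeta^2+\zeta^{-2})$. By induction, its norm to $\mathbb Q$ is $-1$. Its sign vector therefore has odd weight, and so is a unit of the local ring $\mathbb F_2[\operatorname{Gal}(K/\mathbb Q)]$. Thus the $2^{n-2}$ listed units realise a spanning set of sign vectors, in a space of dimension $2^{n-2}$.

**Proposition 7.** *For $b\in\mathcal B(Q)$, the $D$-component $w_D(b)$ vanishes if and only if $\varphi_\chi(b)=0$.*

*Proof.* All classes of $Q$ are real, so $\mathcal A(Q)$ has exponent $2$. Outside $\langle x\rangle$ there are two classes, $[y]$ and $[xy]$. Their images in $Q^{\rm ab}=(\mathbb Z/2)^2$ are independent.

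*Necessity.* Using the elements $\tau(x^jy,y^{-1})$ with $x^j\ne1$, we can remove from $b$ all classes in $\langle x\rangle$. The remainder is zero by the independence just noted. So $b=\sum_{i=1}^r\tau(g_i,h_i)$, with $g_i,h_i,g_ih_i$ all nontrivial.

By Lemma 5, $w_D(b)=\sum\langle\mu_i\rangle$, where $\mu_i=\mu(g_i,h_i)$. The determinant in the representation $\chi$ is the reduced norm, and reduced norms of nonzero elements are totally positive. Therefore
$$\varphi_\chi(b)=\Big(6r,\ \prod_i\operatorname{Nrd}(\mu_i)^{1/2}\Big).$$
If $w_D(b)=0$, this is trivial by Lemma 2.

*Sufficiency.* Let $g\in\langle x\rangle$ have order at least $8$. In $D$,
$$\mu(g,g)=\frac{1+g}{1-g}=2\mu(g,z).$$
Since $2=(1+\sqrt{-1})(1-\sqrt{-1})$ and $\sqrt{-1}\in\mathbb Q(\zeta)$, the forms $\langle\mu(g,g)\rangle$ and $\langle\mu(g,z)\rangle$ are isometric. So $w_D$ kills
$$\tau(g,g)-\tau(g,z)=[g^2]+[g]+[gz]+[z].\tag{3}$$
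By necessity, $\varphi_\chi$ kills this element too.

The elements $g$ and $gz$ have twice the order of $g^2$. Adding elements of the form (3) repeatedly, we may therefore assume that
$$b=\kappa_0[z]+\kappa_1[y]+\kappa_2[xy]+\sum_{a\in I}[x^a],$$
with $\kappa_i\in\{0,1\}$ and $I\subset\{1,3,\dots,2^{n-1}-1\}$. Since $b\in\mathcal B(Q)$, we have $\kappa_1=\kappa_2\equiv|I|\pmod2$. Hence
$$\Delta_\chi^2=4^{\kappa_0+\kappa_1}\,\varpi^{|I|}\prod_{a\in I}\xi_a^2.$$

Suppose $\varphi_\chi(b)=0$. Then $\Delta_\chi\in K$, so $|I|$ is even and $\kappa_1=\kappa_2=0$. The condition $4\mid r_\chi$ now gives $\kappa_0=0$. Finally, one of $\pm\prod_{a\in I}\xi_a$ is totally positive, so $I\subset\{1\}$ by Weber's theorem. As $|I|$ is even, $I$ is empty. Thus $b=0$. ∎

### 4.2 All two-groups

We use Roquette's theorem in the following form [Bo, §§9.3–9.4].

*For every simple $\mathbb QP$-module $Y$ there are subgroups $N\trianglelefteq H\le P$ such that:*

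* *$H/N$ is cyclic, dihedral, semidihedral or generalised quaternion;*
* *$Y=\operatorname{Ind}_H^PU$, where $U$ is the faithful simple $\mathbb Q[H/N]$-module;*
* *induction $\operatorname{End}_H(U)\to\operatorname{End}_P(Y)$ is an isomorphism.*

The endomorphism algebra is a field in the first three cases, and is totally real in the dihedral case. In the last case it is a totally definite quaternion algebra. So the complex constituents of $Y$ are quaternionic exactly in the last case.

**Theorem 8.** *Let $b\in\mathcal B(P)$ satisfy $2b=0$. Then $w(b)=0$ if and only if $\varphi_\chi(b)=0$ for all quaternionic characters $\chi$ of $P$.*

*Proof.* Write $b=b(S)$, and let $\omega$ be the intersection form on $M=H_1(S;\mathbb Q)$. Fix $Y,H,N,U$ as above.

*Step 1: reduction to $H/N$.* Give $U$ an invariant inner product, and give $Y$ the induced one. The formula
$$\omega(\phi u,\psi v)=(u,\lambda(\phi,\psi)v)$$
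defines a nondegenerate skew-hermitian form $\lambda$ on $\operatorname{Hom}_P(Y,M)$ over $\operatorname{End}_P(Y)$. Its Lagrangians correspond to the invariant Lagrangians of the $Y$-isotypic part of $M$.

Frobenius reciprocity gives an isomorphism
$$\operatorname{Hom}_P(Y,M)\to\operatorname{Hom}_{H/N}(U,M^N),\qquad\phi\mapsto\phi|_U.$$
It preserves the skew-hermitian forms, because every endomorphism of $Y$ is induced from $U$.

Put $S'=N\backslash S$. Transfer identifies $H_1(S';\mathbb Q)$ with $M^N$, multiplying the form by $|N|$. Therefore the $Y$-component of $w(b)$ vanishes if and only if the $U$-component of $w(b')$ does, where $b'=b(S')\in\mathcal B(H/N)$. We still have $2b'=0$, so $b'$ is a sum of real classes.

*Step 2: the first three families give no obstruction.*

If $H/N$ is cyclic, its only possible nontrivial real class is the involution. This class is nonzero in the abelianisation, so $b'=0$.

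If $H/N$ is dihedral, the adjoint involution on the totally real field $\operatorname{End}(U)$ is positive, hence trivial. So $\lambda$ is an alternating bilinear form, and it has a Lagrangian.

If $H/N$ is semidihedral, write it as
$$\langle x,y\mid x^{2^n}=y^2=1,\ yxy=x^{2^{n-1}-1}\rangle,\qquad n\ge3.$$
The odd powers of $x$ are not real. Outside $\langle x\rangle$ there are two classes, $\langle x^2\rangle y$ and $\langle x^2\rangle xy$. They are independent in the abelianisation, where $x^2$ vanishes. So $b'$ is a sum of classes $[x^{2j}]$.

Now $[x^{2j}]=\tau(x^{2j}y,y)$, and both $x^{2j}y$ and $y$ are involutions. The ribbon graph of $T(x^{2j}y,y)$ is thus a union of circles, and the surface is a union of spheres. Hence $w(b')=0$.

*Step 3: the quaternion case.* Let $V_0$ be a complex constituent of $U$, with character $\chi_0$. Since the endomorphism algebras agree, the Galois conjugates of $\chi_0$ induce to distinct irreducible characters. Hence $\chi=\operatorname{Ind}\chi_0$ is a constituent of $Y$, every constituent arises in this way, and $\mathbb Q(\chi)=\mathbb Q(\chi_0)$. By Proposition 7, it remains to show that $\varphi_\chi(b)=\varphi_{\chi_0}(b')$.

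Let $m_i$ be the multiplicity of $\chi$ in $H_i(S;\mathbb C)$. Counting cells gives
$$2m_0-m_1=\chi(1)\,e(P\backslash S)-r_\chi,$$
where $e$ is the Euler characteristic. The numbers $m_0$, $\chi(1)$ and $e(P\backslash S)$ are even, so $r_\chi\equiv m_1\pmod4$. The same holds for $\chi_0$ and $S'$. The two multiplicities $m_1$ agree by Frobenius reciprocity, so the first coordinates agree.

For $g\in P$, put $h_a=ag^{k_a}a^{-1}\in H$ as in (2). Then
$$\det(1-Xg\mid\operatorname{Ind}V_0)=\prod_a\det(1-X^{k_a}h_a\mid V_0).$$
Remove the factors $1-X$ and set $X=1$. With $V=\operatorname{Ind}V_0$, this gives
$$\det(1-g\mid V/V^g)=\prod_a k_a^{\dim V_0^{h_a}}\det(1-h_a\mid V_0/V_0^{h_a}).$$
The exponents are even. So $\Delta_\chi(S)/\Delta_{\chi_0}(S')$ is a positive integer, and the second coordinates agree too. ∎

## 5. Proof of the main theorem

**Proof of Theorem A.** Condition (i) is necessary by Proposition 4, so assume it. Then $b=b(S)=\sum_{g\in R}[g]$.

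Let $m_g$ be the odd part of the order of $g$. Since $2[g]=0$ for $g\in R$, we have $b=b_1+b_2$, where
$$b_1=\sum_{g\in R}\big(m_g[g]-[g^{m_g}]\big),\qquad b_2=\sum_{g\in R}[g^{m_g}].$$
Both lie in $\mathcal B(G)$, and Proposition 6 gives
$$w(b_1)=[\Theta].\tag{4}$$
The term of $g$ in (4) is zero if $m_g=1$. By Proposition 6(1), it is also zero if an involution inverts $g$. This proves the last sentence of the theorem.

*Claim 1: $\operatorname{Res}_Pb_1=0$.*

Fix $g\in R$, let $C$ be the subgroup it generates, and put $m=m_g$. The Sylow $2$-subgroup of $C$ is generated by $g^m$. By (2), restriction from $C$ to this subgroup sends $[g]$ to $[g^m]$ and $[g^m]$ to $m[g^m]$. So a $C$-surface $Z$ with branch class $m[g]-[g^m]$ has zero branch class for every $2$-subgroup of $C$.

As a $P$-surface, $G\times_CZ$ is a disjoint union of surfaces induced from conjugates of such restrictions of $Z$. This proves the claim.

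*Claim 2: if $\operatorname{Res}_Pw(b_2)=0$, then $w(b_2)=0$.*

Let $\mathcal A_2\subset\mathcal A(G)$ be the finite $\mathbb F_2$-vector space spanned by the real classes of $2$-power order. It contains $b_2$. Put $\Phi=\operatorname{Ind}_P^G\operatorname{Res}_P$.

Let $h\neq1$ be real of $2$-power order. Its orbits on $P\backslash G$ have $2$-power length, and an odd number of them have length $1$. By (2),
$$\Phi[h]=[h]+(\text{real classes of smaller $2$-power order}).$$
So $\Phi$ is unipotent on $\mathcal A_2$, and $\Phi^j$ is the identity there for some $j\ge1$. Therefore
$$w(b_2)=w(\Phi^jb_2)=(\operatorname{Ind}_P^G\operatorname{Res}_P)^jw(b_2),$$
which proves the claim.

By Theorem 8, condition (ii) is equivalent to $\operatorname{Res}_Pw(b)=0$, so it is necessary. If it holds, the two claims give $w(b_2)=0$. Then $w(b)=[\Theta]$ by (4), and this vanishes exactly when (iii) holds. ∎

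**Proof of Corollary B.** Put $M_i=H_1(S_i;\mathbb Q)$. The graph of an equivariant isometry is an invariant Lagrangian in $M_1\oplus(-M_2)$. This gives necessity.

Conversely, suppose that $M_1\oplus(-M_2)$ is hyperbolic and that $M_1\cong M_2$ as modules. Rational representations are self-dual, so a hyperbolic form is determined by its underlying module. Thus $M_1\oplus(-M_2)$ is isometric to $M_2\oplus(-M_2)$, and Witt cancellation applies. ∎

**Proof of Corollary C.** Real elements of a nilpotent group have $2$-power order, so (iii) is automatic. Abelian groups have no quaternionic characters.

The Sylow $2$-subgroups of $\mathrm{PSL}_2(q)$ are dihedral or elementary abelian, so (ii) is vacuous. A semisimple element is inverted by an involution in the dihedral normaliser of its torus. For even $q$, nontrivial unipotent elements are involutions. For odd $q$, a nontrivial unipotent element is real only if $-1$ is a square in $\mathbb F_q$. It is then inverted by a conjugate of the involution represented by $\operatorname{diag}(\sqrt{-1},-\sqrt{-1})$. So (iii) is automatic. ∎

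## 6. Arithmetic examples

### 6.1 Proof of Theorem D

Take $G=Q$ as in §4.1 with $n=4$, so that $x$ has order $16$. The relation $[x^4,y]\cdot x\cdot x^7=1$ defines a connected $G$-cover $S$ of the torus with two branch points. Its Euler characteristic is $-32\cdot2\cdot\frac{15}{16}=-60$, so its genus is $31$. Its branch class is
$$b(S)=[x]+[x^7]=7[x]-[x^7].$$

The conjugates of $\xi_7$ are $\sin(7j\pi/16)/\sin(j\pi/16)$ for $j=1,3,5,7$. Their signs are $+,-,-,+$. So $\Delta_\chi=\varpi|\xi_7|$ is not totally positive. By Theorem A there is no rational invariant Lagrangian.

Now apply Proposition 6 with $g=x$ and $m=7$. In the factors where $x$ has order $4$ or $8$, the sum $\sum_{j=-3}^3x^j$ equals $\pm1$, so these factors contribute zero after induction. With $E=\mathbb Q(\zeta)$ and $\delta=\zeta-\zeta^{-1}$, we obtain
$$w(b(S))=\operatorname{Ind}\big(\langle\xi_7\delta\rangle-\langle\delta\rangle\big).\tag{5}$$

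The unit $\xi_7$ is a local norm for $E/K$ at every odd prime, since $E/K$ is unramified there. It fails to be a norm at exactly two real places. By Hilbert reciprocity, it is a norm at the unique prime of $K$ above $2$. So for every $p$ we can write $\xi_7=v\bar v$ with $v\in E\otimes\mathbb Q_p$, and (5) vanishes over $\mathbb Q_p$.

In each factor of $E\otimes\mathbb R$, the class inside the parentheses in (5) is $0$ or $-2\langle\delta\rangle$. Induction kills it, by the proof of Proposition 6(1). So (5) vanishes over $\mathbb R$. ∎

### 6.2 Proof of Theorem E

All powers of $x$ are real, and the Sylow $2$-subgroups are cyclic. So (i) and (ii) hold. For $g=x^{2a}$ we have $\alpha_g=0$ and $\beta_g=x^{-a}-x^a$. By Proposition 6(1) the sign is irrelevant, and
$$[\Theta]=\sum_{a\in I}\langle x^a-x^{-a}\rangle.$$
Put $u=\prod_{a\in I}(\zeta^a-\zeta^{-a})$.

(1) Suppose $[\Theta]=0$. Apply Lemma 2 to the quaternion factor in which $x=\zeta$ and $y^2=-1$. It shows that $|I|$ is even and that $u^2$ is the square of a totally positive element. So one of $\pm u$ is totally positive.

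Conversely, suppose that $|I|$ is even and that $u'\in\{\pm u\}$ is totally positive. Away from the unique prime above $p$, the element $u'$ is a unit and the extension $\mathbb Q(\zeta)/\mathbb Q(\zeta+\zeta^{-1})$ is unramified at finite primes. So $u'$ is a local norm at all places except possibly one. By reciprocity and the Hasse norm theorem, it is a global norm. Lemma 1 and Proposition 6(1) now give $[\Theta]=0$.

(2) Every subset $I$ occurs, because $x\in[G,G]$. The circular units of $\mathbb Q(\zeta+\zeta^{-1})$ are generated by the $(p-1)/2$ elements
$$-1,\qquad \frac{\zeta^a-\zeta^{-a}}{\zeta-\zeta^{-1}}\quad\Big(2\le a\le \frac{p-1}2\Big).$$
The number $(\zeta-\zeta^{-1})^2$ is totally negative. The map $I\mapsto I\setminus\{1\}$ is a bijection from the nonempty sets $I$ of even size to the nonempty subsets of $\{2,\dots,(p-1)/2\}$. So some nonempty $I$ satisfies the condition in (1) exactly when the sign vectors of these generators are linearly dependent.

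The field has $(p-1)/2$ real places, so dependence means that the circular units do not realise every sign vector. It is classical that they realise every sign vector if and only if the class number of $\mathbb Q(\zeta)$ is odd; see [Du]. ∎

### 6.3 Why (iii) involves forms

Let $G$ be the central product of the group of Theorem E for $p=3$ with the dihedral group of order $8$ generated by
$$t=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad t'=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}.$$
The algebra $\mathbb QG$ has a factor $M_2(D)$, where $D=\mathbb Q(\sqrt{-3})\oplus\mathbb Q(\sqrt{-3})y$ and $y^2=-1$.

Compare the branch data $(xt,t,xt,t)$ and $(xt,t,xt',t')$. Corresponding entries have the same eigenvalues in the irreducible representation belonging to this factor. The first has branch class zero, so it has an invariant Lagrangian.

For the second, $b_2=0$ in the notation of Section 5, so its Witt class is $[\Theta]$. Put $\delta=x-x^{-1}=\sqrt{-3}$. In $M_2(D)$ we have $\beta_{xt}=\delta t$ and $\alpha_{xt}=-\delta(1-t)$, and similarly for $t'$. Both $\beta$-terms are hyperbolic. The matrices $1-t$ and $1-t'$ are congruent over $\mathbb Q$ to $\operatorname{diag}(2,0)$ and $\operatorname{diag}(1,0)$. So this component of $[\Theta]$ corresponds to the $D$-form $\operatorname{diag}(-2\delta,-\delta)$.

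If that form were isotropic, some $q\in D$ would satisfy $q\delta\bar q=-2\delta$. Then $\operatorname{Nrd}q=2$ and $q\delta q^{-1}=-\delta$, so $q\in\mathbb Q(\sqrt{-3})y$. This would make $2$ a norm from $\mathbb Q(\sqrt{-3})$, which it is not. So the second action has no invariant Lagrangian in this component, although its eigenvalue data there agree with those of the first.
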